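# Low-degree hardness of specialization in extensive-width neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study learning a random two-layer network with $m\asymp d$ hidden units from $n$ Gaussian inputs in $\mathbb R^d$ with noisy labels. The Bayes predictor is accurate once $n$ is a large multiple of $d^2$. Replica calculations and experiments suggest that efficient algorithms learn only the quadratic part of the network and must treat the rest as noise. We prove this barrier for predictors that have degree $d^c$ in the labels and depend arbitrarily on the inputs.

For $n\asymp d^2$, and for a class of activations that includes ReLU, the test error is asymptotically at least the variance of the non-quadratic part plus the Bayes error of a quadratic network whose noise is increased by that variance. For every activation, the non-quadratic part cannot be learned from $d^{5/2-\delta}$ samples. For ReLU it cannot be learned from $d^{3-\delta}$ samples, and the exponent $3$ is sharp. The proof uses a Stein–cumulant dual certificate, as do Fu, Jones, Sohn and Wein (2026), and conditions on the orbit of the weights under rotations of the hidden layer.

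## 1 Introduction

How many examples are needed to learn a neural network, and how many more are needed if the learner must be efficient? For a bounded number of hidden units, approximate message passing (AMP) gives precise predictions [TDD+24, DKLM26]. Much less is known when the width is proportional to the input dimension $d$. With $n\asymp d$ samples, only a linear approximation of the network can be learned [CKZ23, CTB23]. At $n\asymp d^2$ the number of samples becomes comparable to the number of weights.

For this regime, Barbier, Camilli, Nguyen, Pastore and Skerk [BCN+25a, BCN+25b] predicted two competing solutions. In the *universal* solution, the learner estimates the linear and quadratic parts of the network, and everything else acts as Gaussian noise. In the *specialized* solution, it learns individual neurons and has smaller error. Specialization is Bayes optimal when $n/d^2$ is large. However, in their experiments with discrete readout weights, the time needed to reach it appeared to grow exponentially in $d$. They raised the question of whether this is a statistical–computational gap.

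We answer this question within the low-degree framework [SW22, Wei25], which uses polynomials as a proxy for efficient algorithms.

**Definition 1.1 (Extensive-width network).** Let $d\to\infty$ with $m/d\to\gamma\in(0,\infty)$, and set
$$f(x)=\frac1{\sqrt m}\sum_{a=1}^m\beta_a\,\sigma(\langle w_a,x\rangle),\qquad w_a\overset{iid}\sim\mathcal N(0,I_d/d).$$
The activation $\sigma$ is fixed and locally Lipschitz, with a polynomially bounded derivative. The readouts $\beta_a$ are known and take values in a fixed finite set of nonzero numbers. Each value has a positive limiting frequency, and $\frac1m\sum_a\beta_a^2\to1$.

We observe independent inputs $x_0,\dots,x_n\sim\mathcal N(0,I_d)$ and labels
$$y_i=f(x_i)+\sqrt\Delta\,\xi_i,\qquad 1\le i\le n,$$
where $\Delta>0$ is fixed and $\xi\sim\mathcal N(0,I_n)$. The task is to predict $f(x_0)$.

A *degree-$D$ learner* is a polynomial $F(y)$ of degree at most $D$ whose coefficients are arbitrary measurable functions of $x_0,\dots,x_n$. Thus kernel ridge regression with any kernel has degree one. Define
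$$\mathrm{Risk}_{\le D}:=\inf_{\deg F\le D}\mathbb E[(F-f(x_0))^2],$$
and let $\mathrm{Risk}_{\rm Bayes}$ be the infimum over all measurable predictors.

Let $\mu_r=\mathbb E[\sigma(G)\mathrm{He}_r(G)]$, where $G\sim\mathcal N(0,1)$. After subtracting a known constant from the labels, we may assume $\mu_0=0$. Write
$$\sigma=\mu_1\mathrm{He}_1+\tfrac{\mu_2}{2}\mathrm{He}_2+\psi,\qquad \nu:=\mathbb E[\psi(G)^2].$$
Decompose $f=f_1+f_2+g$ accordingly, and put $f_{\le2}=f_1+f_2$. We call $f_2$ the *quadratic network*. Let $\mathsf Q(n,\Delta')$ be the Bayes risk for learning $f_2$ from $n$ of its own values, observed with Gaussian noise of variance $\Delta'$. The error of the universal solution is $\nu+\mathsf Q(n,\Delta+\nu)$. Finally, set
$$\theta:=5/2\ \text{ if }\mu_3\ne0,\qquad \theta:=3\ \text{ if }\mu_3=0.$$

**Theorem 1.2.** *In the model of Definition 1.1, the following hold as $d\to\infty$.*

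*(a) Suppose $\mu_2\mu_3=0$ and $n/d^2\to\alpha\in(0,\infty)$. There is $c>0$ such that, for $D\le d^c$ and every fixed $\varepsilon>0$,*
$$\mathrm{Risk}_{\le D}\ \ge\ \nu+\mathsf Q\big(\lceil(1+\varepsilon)n\rceil,\ \Delta+\nu\big)-o(1).$$

*(b) For every activation and every $\delta>0$ there is $c>0$ such that, for $n\le d^{\theta-\delta}$ and $D\le d^c$,*
$$\mathrm{Risk}_{\le D}\ge\nu-o(1).$$

*(c) If $n/d^2\to\infty$, or if $\mu_2=0$ and $n/d\to\infty$, then $\mathrm{Risk}_{\le1}\le\nu+o(1)$. If $n\ge d^{3+\delta}$ for a fixed $\delta>0$, then $\mathrm{Risk}_{\le D}\le\nu-\mu_4^2/24+o(1)$ for some constant $D$.*

In contrast, $\mathrm{Risk}_{\rm Bayes}\le C\sqrt{(\log\alpha)/\alpha}$ whenever $n\ge\alpha d^2$ and $\alpha\ge2$ (Appendix B). Hence every activation that is not a polynomial of degree at most two has a low-degree gap for large $\alpha$.

The hypothesis of (a) holds for ReLU, leaky ReLU, GELU, SiLU and softplus, whose odd parts are linear. It also holds for tanh and the sigmoid, whose even parts are constant. The parameter $\varepsilon$ can be dropped at any $\alpha$ where the limiting quadratic learning curve is continuous.

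For ReLU we have $\mu_3=0\ne\mu_4$. Parts (b) and (c) then show that the low-degree risk converges to $\nu=\frac14-\frac3{4\pi}$ throughout $d^2\ll n\le d^{3-\delta}$, and falls below this value at $n=d^{3+\delta}$. The Bayes risk tends to zero on this whole range.

The theorem has several limits. When $\mu_2\mu_3\ne0$, our only lower bound is (b). We do not prove an upper bound matching (a) when $\mu_2\ne0$, nor that the exponent $5/2$ is sharp. The exponent $c$ is not optimized. Non-Gaussian weights and continuously distributed readouts are not covered.

**Comparison with previous work.** The correlational statistical query bounds of [DKKZ20, GGJ+20] concern specially constructed networks. For random weights, Mondelli and Montanari [MM19] obtained conditional hardness from tensor decomposition at widths $m\gg d^{3/2}$, and Wein [Wei23] proved low-degree hardness of that decomposition problem. Oko, Song, Suzuki and Wu [OSSW24] found the scaling $md^{r/2}$, which also underlies (b), for correlational queries and activations whose Hermite expansion starts at degree $r$. These results do not bound the error of a learner that can use the quadratic part and combine labels nonlinearly. To our knowledge, Theorem 1.2 gives the first rigorous computational lower bound at the error of the universal solution.

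Our method is related to work on the spiked Wigner model. There AMP was shown to be optimal at constant degree by Montanari and Wein [MW25], at polynomial degree by Li [Li26], and at degree $o(n)$ by Fu, Jones, Sohn and Wein [FJSW26]. The last paper builds a dual certificate, in the sense of [SW25], from the Stein–cumulant identity relative to a conditioning field that represents what the algorithm can learn. Conditional cumulants are also used in [EGV25, Li26]. We use them with a different field. Conditioning on it makes the neurons dependent, so the main work is a new cumulant estimate.

### 1.1 Background on the quadratic network

Maillard, Troiani, Martin, Krzakala and Zdeborová [MTM+24] derived the limit $e$ of $\mathsf Q(\alpha d^2,\Delta')$. See [XMZK25] for a rigorous treatment and [BCN+25b] for general readouts. In our normalization, with $\mu_2\ne0$, the equations are
$$t=\frac{\Delta'+e}{\alpha\mu_2^2},\qquad e=\frac{\mu_2^2}{2}\Big(t-\frac{4\pi^2t^2}{3}\int\rho_t^3\Big).$$
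Here $\rho_t$ is the density of the free convolution of the limiting spectral law of $\sqrt{d/m}\sum_a\beta_aw_aw_a^\top$ with a semicircle law of variance $t$.

These are also the fixed point equations of the GAMP-RIE algorithm of [MTM+24]. That algorithm was extended to general activations in [BCN+25b], where it numerically attains the universal error. Universality of AMP for quadratic measurements is studied in [NLS26]. These results explain the meaning of the bound in (a), but our proofs do not use them.

### 1.2 Notation

Constants $C$ depend only on the fixed parameters of the model. For a multi-index $\ell$, write $|\ell|=\sum_i\ell_i$ and $\ell!=\prod_i\ell_i!$, and let $v(\ell)$ be the size of its support. Joint cumulants are denoted by $\kappa$. Generating functions are treated as formal power series.

Let $\Phi=\sum_\ell c_\ell\mathrm{He}_\ell$ be square-integrable for the standard Gaussian measure. Its *symbol* is $\widehat\Phi(z)=\mathbb E\,\Phi(G+z)=\sum_\ell c_\ell z^\ell$. We write
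$$\Phi={:}\widehat\Phi{:}\,,\qquad \|\widehat\Phi\|_*^2:=\sum_\ell\ell!\,c_\ell^2=\mathbb E[\Phi(G)^2].$$
Taking symbols commutes with rotations, and with products of functions of disjoint sets of variables. For a tensor $T$,
$$\|\langle T,z^{\otimes k}\rangle\|_*\le\sqrt{k!}\,\|T\|_F,\tag{1}$$
with equality if $T$ is symmetric.

We use Gaussian hypercontractivity [Jan97]: a polynomial $p$ of degree at most $k$ satisfies $\|p\|_{L^q}\le(q-1)^{k/2}\|p\|_{L^2}$ for $q\ge2$.

Each fixed moment of $f(x_0)$, $f_2(x_0)$ and $g(x_0)$ is bounded uniformly in $d$. Indeed, given $s=\|x_0\|/\sqrt d$, each is a normalized sum of independent variables, and its conditional mean is $O(\sqrt m\,|s-1|(1+s)^C)$.

## 2 Proof overview

### 2.1 The conditioning field

In [FJSW26] the conditioning field is a noisy observation of each signal coordinate. Here such an observation would reveal information about individual neurons, which is what we want to rule out. We use a symmetry instead.

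Partition the neurons into *groups* according to their readout value. Let $W$ be the matrix with rows $w_a$. By rotation invariance we may write $W=OW^\circ$, where $W^\circ$ has the same law as $W$ and $O$ is an independent block-diagonal matrix. The blocks of $O$ correspond to the groups. They are independent, and each is Haar distributed among the orthogonal matrices that fix the all-ones vector. Set
$$\mathscr G:=\text{the }\sigma\text{-field generated by }W^\circ,x_0,\dots,x_n.$$

Within each group, $O$ preserves the sum and the sum of squares of the preactivations. Therefore $f_{\le2}$ is $\mathscr G$-measurable. Write $g_i=g(x_i)$. For $\ell=(\ell_0,\dots,\ell_n)$, let $\kappa_\ell$ be the joint cumulant, given $\mathscr G$, of $\ell_i$ copies of each $g_i$. We write $\|X\|_{\mathscr G}^2=\mathbb E[X^2\mid\mathscr G]$.

### 2.2 Duality framework

The first identity below is the multivariate form of the Stein–cumulant identity [Bar86, FJSW26]. The second is its exponentiated form.

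**Lemma 2.1.** *Let $Z,Z'$ be random vectors with all moments finite and with cumulant generating functions $\Lambda,\Lambda'$. For every polynomial $p$,*
$$\mathbb E[Z_jp(Z)]=\mathbb E[(\partial_j\Lambda)(\nabla)p(Z)],\qquad \mathbb E[p(Z)]=\mathbb E[e^{\Lambda-\Lambda'}(\nabla)p(Z')].$$

*Proof.* For $p=e^{\langle t,\cdot\rangle}$ the identities read $\partial_je^\Lambda=(\partial_j\Lambda)e^\Lambda$ and $e^\Lambda=e^{\Lambda-\Lambda'}e^{\Lambda'}$. Compare coefficients in $t$. ∎

Our dual certificate for $g_0$ is
$$u:=\sum_{\ell\in\mathbb N^n:\,|\ell|\le D}\frac{\kappa_{(1,\ell)}}{\ell!\,\Delta^{|\ell|/2}}\mathrm{He}_\ell(\xi),\qquad \|u\|_{\mathscr G}^2=\sum_{|\ell|\le D}\frac{\kappa_{(1,\ell)}^2}{\ell!\,\Delta^{|\ell|}}.\tag{2}$$

**Proposition 2.2.** *Every degree-$D$ learner satisfies*
$$\|F-f(x_0)\|_{\mathscr G}^2\ \ge\ \|g_0\|_{\mathscr G}^2-\|u\|_{\mathscr G}+(1-\|u\|_{\mathscr G})\,\|F-f_{\le2}(x_0)\|_{\mathscr G}^2.$$

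*Proof.* Given $\mathscr G$, the function $p=F-f_{\le2}(x_0)$ is a polynomial in $y$ of degree at most $D$. Apply Lemma 2.1 to $(g_0,y)$, and then integrate by parts in $\xi$:
$$\mathbb E[g_0p\mid\mathscr G]=\sum_\ell\frac{\kappa_{(1,\ell)}}{\ell!}\mathbb E[\partial^\ell p\mid\mathscr G]=\mathbb E[up\mid\mathscr G].$$
Now expand $\|p-g_0\|_{\mathscr G}^2$ and use $2\mathbb E[up\mid\mathscr G]\le\|u\|_{\mathscr G}(1+\|p\|_{\mathscr G}^2)$. ∎

Part (b) follows once we show $\|u\|_{\mathscr G}\to0$. For (a) we must also bound the last term of the proposition. We construct a surrogate noise that matches the large cumulants of $(g_i+\sqrt\Delta\,\xi_i)_i$. The second identity of Lemma 2.1 shows that low-degree polynomials have almost the same second moment under the two noises. The surrogate is close to white Gaussian noise, so an information-theoretic bound applies to it.

### 2.3 Upper bound

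Averaging against the quadratic Hermite kernel attains error $\nu$. Beyond $d^3$ samples, the unfolded fourth Hermite tensor of $f$ dominates its sampling noise in operator norm. A fixed polynomial of the empirical matrix then removes that noise.

## 3 Lower bound

### 3.1 Conditional cumulants

**Proposition 3.1.** *Let $n\le d^3$ and $\eta\in(0,1/16)$. There are $c>0$ and an event $\mathcal E\in\mathscr G$ of probability $1-d^{-\omega(1)}$ on which the following hold.*

*(i) If $k=|\ell|\le d^c$ and $v=v(\ell)\ge2$, then*
$$|\kappa_\ell|\le d^{\,1-\theta v/2-(k-v)/8+\eta k}.$$

*(ii) Each fixed conditional moment of $g_i$ converges to the corresponding moment of $\mathcal N(0,\nu)$, uniformly over $i$ and over $\mathcal E$.*

The groups are independent given $\mathscr G$, so their cumulants add. There are boundedly many groups, each of size comparable to $d$, and factors $C^k$ can be absorbed by decreasing $\eta$. It therefore suffices to treat one group with unit readouts. For the rest of this subsection, $m$ is the size of that group, and
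$$g_i=m^{-1/2}\sum_a\psi((Oh_i)_a),\qquad h_i=W^\circ x_i\in\mathbb R^m.$$

Let $M(t)=(\mathbb Ee^{t\psi(G)/\sqrt m})^m$, and define $\phi_l:\mathbb R^m\to\mathbb R$ by
$$\frac1{M(t)}\prod_ae^{t\psi(h_a)/\sqrt m}=1+\sum_{l\ge1}\phi_l(h)\,t^l.\tag{3}$$
Write $P_r(z)=\sum_az_a^r$ for the power sums. Taking symbols coordinate by coordinate gives
$$1+\sum_{l\ge1}\widehat\phi_l(z)\,t^l=\exp\Big(\sum_{j,r\ge1}\lambda_{jr}\,m^{-j/2}t^jP_r(z)\Big),\tag{4}$$
where $j!\,r!\,\lambda_{jr}$ is the joint cumulant of $j$ copies of $\psi(G)$ and $r$ copies of $G$.

Polynomial growth of $\psi$ gives $|\lambda_{jr}|\le(C(j+r))^{C(j+r)}$. Also, $\lambda_{1r}=\mathbb E[\psi\mathrm{He}_r]/r!$ vanishes for $r\le2$, and it vanishes for $r=3$ when $\theta=3$.

The next lemma is proved in Appendix A.1. We write $\kappa_O$ for cumulants over $O$.

**Lemma 3.2.** *Let $M_1,\dots,M_v$ be nonempty products of power sums, with $b$ factors in total and total degree $N\le m/8$. As a polynomial in $z_1,\dots,z_v\in\mathbb R^m$,*
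$$\big\|\kappa_O\big(M_1(Oz_1),\dots,M_v(Oz_v)\big)\big\|_*\le(CN)^{CN}m^{1+b-v-N/4}.$$

We first bound cumulants in which each sample occurs once. For $\ell\ne0$, put
$$K_\ell:=\kappa_O\big(\phi_{\ell_i}(Oh_i):\ \ell_i>0\big).$$

**Lemma 3.3.** *For each $\eta\in(0,1/16)$ there is $c>0$ such that, with probability $1-d^{-\omega(1)}$, all $\ell$ with $1\le k=|\ell|\le d^c$ and $v=v(\ell)$ satisfy*
$$|K_\ell|\le\begin{cases}d^{-k/8+\eta k},&v=1,\\ d^{\,1-\theta v/2-(k-v)/8+\eta k},&v\ge2.\end{cases}$$

*Proof.* Let $R=\lfloor d^{3c}\rfloor$, with $c$ small. Fix $\ell$. In Steps 1 and 2 we use the *reference law*, under which the $v$ vectors $h_i$ are independent standard Gaussians. Let $K_\ell^{\le}$ be obtained from $K_\ell$ by truncating each $\phi_{\ell_i}$ at Hermite degree $R$.

**Step 1: low Hermite degrees.** In the partition formula for a cumulant, each product involves each $h_i$ once. Hence the symbol of $K_\ell^\le$ is the cumulant of the truncated symbols.

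Expand these symbols by (4). A term is specified by a nonempty list of pairs $(j,r)$ for each sample. The $j$'s sum to $k$ in total, and the $r$'s sum to some $N\le kR$. There are at most $C^{k+N}$ terms for each $N$. By Lemma 3.2 and hypercontractivity, the $L^R$ norm of a term is at most
$$R^{C(k+N)}m^{1-v-\chi},\qquad \chi:=\sum_{(j,r)}\Big(\frac j2+\frac r4-1\Big).$$

Each pair with $\lambda_{jr}\ne0$ has $j\ge2$ or $r\ge3$. It therefore satisfies
$$\frac j2+\frac r4-1\ \ge\ \max\Big\{\frac j8,\ \frac{j+r}{16}\Big\}.$$
The polynomials $P_1$ and $P_2$ are invariant under $O$. So when $v\ge2$, the term vanishes unless every sample has a pair with $r\ge3$. Such a pair satisfies
$$\frac j2+\frac r4-1\ \ge\ \frac\theta2-1+\frac{j-1}8.$$

Set $\chi_0=k/8$ if $v=1$, and $\chi_0=(\theta/2-1)v+(k-v)/8$ otherwise. We have shown that $\chi\ge(1-\eta)\chi_0+\eta(k+N)/16$. Also $\chi_0\le k/2$. For small $c$ we may sum over $N$ to get
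$$\|K_\ell^\le\|_{L^R}\le m^{1-v-\chi_0+\eta k/2}.\tag{5}$$

**Step 2: high Hermite degrees.** For square-integrable functions $\Phi_i$, invariance of Haar measure gives
$$\Big\|\mathbb E_O\prod_i\Phi_i(Oh_i)\Big\|_{L^2}^2=\mathbb E_O\prod_i\langle\Phi_i,\Phi_i\circ O\rangle.\tag{6}$$
Expanding (3) shows that $\phi_l$ is a sum of functions of at most $l$ coordinates each, whose $L^2$ norms sum to at most $m^{Cl}$. The same is true of its low-degree and high-degree parts.

Suppose $\Phi,\Phi'$ depend on coordinate sets $I,J$ of size at most $k$, and contain only Hermite degrees above $R$. The vectors $(Oh)_J$ and $h_I$ have cross-covariance $O_{JI}$, so
$$|\langle\Phi,\Phi'\circ O\rangle|\le\|O_{JI}\|_{\rm op}^R\,\|\Phi\|_{L^2}\|\Phi'\|_{L^2}.$$
Each entry of $O$ has $L^R$ norm at most $C\sqrt{R/m}$. Hence $\mathbb E\|O_{JI}\|_{\rm op}^R\le(Ck\sqrt{R/m})^R$.

Expand $K_\ell-K_\ell^\le$ by multilinearity and the partition formula. The coefficients have total absolute value at most $(2k)^k$. Each term is a product of independent factors of the form (6), and at least one factor contains a high-degree part. Therefore
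$$\|K_\ell-K_\ell^\le\|_{L^2}\le m^{Ck}(Ck\sqrt{R/m})^{R/2}\le m^{-R/8}.$$
Together with (5) and Markov's inequality, this shows that the claimed bound fails with reference probability at most $2e^{-R}$.

**Step 3: the true law.** With probability $1-d^{-\omega(1)}$,
$$|\langle x_i,x_j\rangle/d-\mathbf 1_{i=j}|\le(\log d)/\sqrt d\qquad\text{for all }i,j.$$
Condition on such inputs. The $m$ rows of the $v$ vectors $h_i$ are independent $\mathcal N(0,I+E)$, with $\|E\|_F\le v(\log d)/\sqrt d$. Their density relative to the reference law has second moment
$$\det(I-E^2)^{-m/2}\le\exp(Cv^2\log^2d)=e^{o(R)}.$$
By Cauchy–Schwarz, the true failure probability is at most $e^{-R/3}$. A union bound over the $e^{o(R)}$ choices of $\ell$ finishes the proof. ∎

*Proof of Proposition 3.1.* Work on the event of Lemma 3.3, applied with $\eta/2$. For a nonempty set $A$ of samples, let $\zeta_A=\sum_{\operatorname{supp}\ell=A}K_\ell t^\ell$. By (3) and the moment–cumulant formula,
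$$\mathbb E_Oe^{\sum_it_ig_i}=\Xi\cdot\prod_iM(t_i),\qquad \Xi:=\sum_{\{A_1,\dots,A_q\}\text{ pairwise disjoint}}\ \prod_s\zeta_{A_s}.$$
Since $M(t)\to e^{\nu t^2/2}$ coefficientwise, the case $v=1$ of Lemma 3.3 proves (ii).

If $v\ge2$, then $\kappa_\ell/\ell!$ is the coefficient of $t^\ell$ in $\log\Xi$. We use the usual cluster expansion argument, regarding the $\zeta_A$ as indeterminates. If two families of sets have disjoint unions, then $\Xi$ factorizes when restricted to them. So a monomial appears in $\log\Xi$ only if its sets have a connected intersection graph. A monomial of degree $q$ has coefficient at most $q^q$ in absolute value, by counting ordered set partitions.

There are at most $k^k$ ordered decompositions $\ell=\ell^{(1)}+\dots+\ell^{(q)}$ into nonzero parts. Consequently
$$|\kappa_\ell|\le k^{3k}\max\prod_s|K_{\ell^{(s)}}|,$$
where the maximum is over decompositions whose supports have a connected intersection graph.

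Put $v_s=v(\ell^{(s)})$ and $\theta'=\theta/2-1/8>1$. Connectivity gives $\sum_s(v_s-1)\ge v-1$, and at least one $v_s$ exceeds $1$. Hence
$$\sum_{s:\,v_s\ge2}(1-\theta'v_s)\le1-\theta'v.$$
Lemma 3.3 now bounds the product by $d^{1-\theta'v-k/8+\eta k/2}$. For small $c$ we have $k^{3k}\le d^{\eta k/2}$, which proves (i). ∎

### 3.2 Norm of the certificate

**Lemma 3.4.** *Let $n\le d^{\theta-\delta}$ with $\delta\in(0,1/4]$. Take $\eta\le\delta/8$ in Proposition 3.1, and let $D+1\le d^c$. Then $\|u\|_{\mathscr G}=o(1)$ uniformly on $\mathcal E$.*

*Proof.* In (2), the term $\ell=0$ is $\mathbb E[g_0\mid\mathscr G]^2=o(1)$. There are at most $2^kn^v$ indices $\ell\in\mathbb N^n$ with $|\ell|=k$ and $v(\ell)=v$. Since $\theta>2$, the remaining terms sum to at most
$$\sum_{k=1}^D\sum_{v=1}^k(2/\Delta)^kn^v\,d^{\,2-\theta(v+1)-(k-v)/4+2\eta(k+1)}\le\sum_{k\ge1}k\,(2d^{-\delta/2}/\Delta)^k=o(1).\qquad∎$$

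### 3.3 Replacing the residual by noise

In this subsection, $\mu_3=0$, $n\asymp d^2$ and $\eta=1/200$. Let $B$ be the covariance matrix of $(g_1,\dots,g_n)$ given $\mathscr G$, with its diagonal set to zero. Proposition 3.1 gives $|B_{ij}|\le d^{-2+2\eta}$ on $\mathcal E$.

**Lemma 3.5.** *With probability $1-o(1)$, we have $B\succeq-\frac\Delta2I$.*

*Proof.* Since $g_i$ has bounded moments and $\mathbb P(\mathcal E^c)=d^{-\omega(1)}$, we have $\|B_{12}\|_{L^6}\le b:=2d^{-2+2\eta}$.

Given $W^\circ$, the off-diagonal entries are $B_{ij}=\mathcal K(x_i,x_j)$ for a positive semidefinite kernel $\mathcal K$. With independent Gaussian inputs $z,z'$, define for all $i,j$
$$P_{ij}=\mathbb E_{z,z'}[\mathcal K(x_i,z)\mathcal K(z,z')\mathcal K(z',x_j)].$$
The matrix $P$ is positive semidefinite.

Consider $(B^3)_{ij}=\sum_{r,s}B_{ir}B_{rs}B_{sj}$. Each term has $L^2$ norm at most $b^3$. All but $O(n)$ terms have $r\ne s$ and $r,s\notin\{i,j\}$. Given $(W^\circ,x_i,x_j)$, each such term has mean $P_{ij}$, and terms with disjoint pairs $\{r,s\}$ are independent. It follows that $\|(B^3)_{ij}-n^2P_{ij}\|_{L^2}\le Cn^{3/2}b^3$, and so
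$$\mathbb E\|B^3-n^2P\|_F^2\le Cn^5b^6=o(1).$$
Thus $\lambda_{\min}(B)^3\ge-o(1)$ with probability $1-o(1)$. ∎

Let $\mathcal E'$ be the intersection of the event of Lemma 3.5 with the event of Proposition 3.1 applied to the training inputs alone. It does not depend on $x_0$.

Let $N,\xi',\xi''$ be fresh independent standard Gaussian vectors in $\mathbb R^n$. Let $\tilde g_i$ be the quantile transform of $N_i$ whose law, given $\mathscr G$, is that of $g_i$. The $\tilde g_i$ are conditionally independent. On $\mathcal E'$, define the surrogate labels
$$\tilde y=(f_{\le2}(x_i))_{i\le n}+\tilde g+(\tfrac\Delta2I+B)^{1/2}\xi'+\sqrt{\Delta/2}\,\xi''.\tag{7}$$
Off $\mathcal E'$, use the same formula with $\tilde g=\sqrt\nu N$ and $B=0$.

**Proposition 3.6.** *There is $c>0$ such that, uniformly on $\mathcal E'$ and over polynomials $p$ of degree at most $D\le d^c$,*
$$\|p(y)\|_{\mathscr G}^2=(1+o(1))\,\|p(\tilde y)\|_{\mathscr G}^2.$$

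*Proof.* Work given $\mathscr G$. The vectors $y$ and $\tilde y$ have the same one-coordinate marginals and the same covariance. Their cumulant generating functions therefore differ by
$$V(t)=\sum_{|\ell|\ge3,\ v(\ell)\ge2}\kappa_\ell\,t^\ell/\ell!,$$
where $\ell$ is supported on the training samples. For $3\le k\le2D$, its homogeneous part of degree $k$ satisfies
$$\|V_k\|_*^2\le\sum_{v=2}^k2^kn^vd^{\,2-3v-(k-v)/4+2\eta k}\le C^kd^{-(k-2)/4+2\eta k}\le d^{-k/14}.$$
Let $E_k$ be the degree-$k$ part of $e^V-1$. Summing over the compositions of $k$ and using (1), we get $\|E_k\|_*\le(2\sqrt k\,d^{-1/28})^k$.

Apply the second identity of Lemma 2.1 to $p^2$, and integrate by parts in $\xi''$:
$$\mathbb E[p(y)^2]-\mathbb E[p(\tilde y)^2]=\sum_{k=3}^{2D}(2/\Delta)^{k/2}\,\mathbb E\big[{:}E_k{:}(\xi'')\,p(\tilde y)^2\big].$$
Condition further on everything except $\xi''$. Hölder's inequality and hypercontractivity give
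$$\big|\mathbb E[{:}E_k{:}\,p^2]\big|\le\|{:}E_k{:}\|_{L^{D+1}}\|p\|_{L^{2+2/D}}^2\le e^2D^{k/2}\|E_k\|_*\,\mathbb E[p^2].$$
The relative error is therefore at most $e^2\sum_{k\ge3}(CDd^{-1/28})^k$, which is $o(1)$ for small $c$. ∎

The last ingredient says that a perturbation of small energy cannot help even an unrestricted learner. It is proved in Appendix A.2.

**Lemma 3.7.** *Let $q$ be a quadratic network, and let $n\asymp d^2$. Set*
$$y^0=(q(x_i))_{i\le n}+\sqrt{\Delta'-\tau}\,Z+\sqrt\tau\,\xi'',$$
*where $0<\tau\le\Delta'$ are fixed and $Z,\xi''$ are independent standard Gaussian vectors. Let $\mathscr H$ be a $\sigma$-field independent of $q$, the inputs and these noises. Let $h$ be any random vector with $\mathbb E\|h\|^2=o(n)$, such that $(x_0,\xi'')$ is independent of $h$ and all the other variables jointly. Then, for each fixed $\varepsilon>0$, every predictor of $q(x_0)$ from $y^0+h$, the inputs and $\mathscr H$ has risk at least $\mathsf Q(\lceil(1+\varepsilon)n\rceil,\Delta')-o(1)$.*

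### 3.4 Proof of Theorem 1.2(a) and (b)

We may assume $\delta\le1/4$. Propositions 2.2 and 3.1(ii), together with Lemma 3.4, give uniformly on $\mathcal E$
$$\|F-f(x_0)\|_{\mathscr G}^2\ge\nu-o(1)+(1-o(1))\,\|F-f_{\le2}(x_0)\|_{\mathscr G}^2.\tag{8}$$
Taking expectations on $\mathcal E$ proves (b). It also proves (a) when $\mu_2=0$, since then $\mathsf Q=0$.

Now let $\mu_3=0$ and $n\asymp d^2$, and put $\mathcal A=\mathcal E\cap\mathcal E'$. By (8) and Proposition 3.6, it suffices to prove
$$\mathbb E\big[\mathbf 1_{\mathcal A}(F(\tilde y)-f_{\le2}(x_0))^2\big]\ge\mathsf Q(\lceil(1+\varepsilon)n\rceil,\Delta+\nu)-o(1).\tag{9}$$

We first remove the linear part. In each group of neurons, change to an orthonormal basis that starts with the normalized all-ones vector. The new rows of $W^\circ$ are again independent Gaussians, and $f_2$ keeps its form. The function $f_1$ depends only on the first row of each group. Let $\mathscr H$ be generated by these rows, and obtain $q$ from $f_2$ by resampling them. Then $q$ is a quadratic network independent of $\mathscr H$, and $\mathbb E(q(x_0)-f_2(x_0))^2=O(1/m)$.

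Next we compare (7) with white noise. By Proposition 3.1(ii), the conditional law of $g_i$ converges to $\mathcal N(0,\nu)$ in quadratic Wasserstein distance, uniformly on $\mathcal E'$. The quantile coupling therefore gives $\mathbb E\|\tilde g-\sqrt\nu N\|^2=o(n)$. On $\mathcal E'$ we also have
$$\big\|(\tfrac\Delta2I+B)^{1/2}-\sqrt{\Delta/2}\,I\big\|_F^2\le2\|B\|_F^2/\Delta=o(n).$$
Hence $\tilde y-(f_1(x_i))_i$ has the form $y^0+h$ of Lemma 3.7, with $\Delta'=\Delta+\nu$ and $\tau=\Delta/2$.

Clip $F(\tilde y)-f_1(x_0)$ to $[-L,L]$, and call the result $F_L$. It is an admissible predictor in Lemma 3.7. Clipping is a contraction and $f_2(x_0)$ has bounded fourth moment, so
$$\|F_L-q(x_0)\|_{L^2}\le\|\mathbf 1_{\mathcal A}(F(\tilde y)-f_{\le2}(x_0))\|_{L^2}+2L\,\mathbb P(\mathcal A^c)^{1/2}+C/L+o(1).$$
Letting $L\to\infty$ slowly and applying Lemma 3.7 proves (9). ∎

## 4 Upper bound

We prove Theorem 1.2(c). Norms and inner products of functions are taken in the Gaussian input.

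### 4.1 The quadratic plateau

Let $\Pi$ be the orthogonal projection onto polynomials of degree at most two. Its kernel is $K(x,x')=\sum_{|\ell|\le2}\mathrm{He}_\ell(x)\mathrm{He}_\ell(x')/\ell!$. The degree-one learner
$$\hat f=\frac1n\sum_iy_iK(x_i,\cdot)$$
has mean $\Pi f$ given $W$, and
$$\mathbb E\|\hat f-\Pi f\|^2\le\mathbb E[y_1^2K(x_1,x_1)]/n\le Cd^2/n.$$
Moreover $\mathbb E\|f-\Pi f\|^2\le\mathbb E[g_0^2]=\nu+o(1)$, by Proposition 3.1(ii) and the moment bounds. This proves the claim for $n/d^2\to\infty$. When $\mu_2=0$, use polynomials of degree at most one instead. The estimation error is then at most $Cd/n$.

### 4.2 Leaving the plateau

We use tensor unfolding, as in [RM14]. We may assume $\mu_4\ne0$ and $n=\lceil d^{3+\delta}\rceil$. In this subsection, bounds on random quantities hold in every fixed moment.

Let $\mathcal S$ be the space of traceless symmetric matrices. Define an operator $H(x)$ on $\mathcal S$ by
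$$\langle S,H(x)S'\rangle={:}(x^\top Sx)(x^\top S'x){:}\,.$$
By (1), $\mathbb E\langle T,H(x)\rangle^2\le24\|T\|_F^2$ for every operator $T$. Put
$$\widehat T=\frac1n\sum_iy_iH(x_i),\qquad T_*=\mathbb E[\widehat T\mid W]=\frac1{\sqrt m}\sum_a\beta_ac_a\,S_a\otimes S_a,$$
where $S_a=w_aw_a^\top/\|w_a\|^2-I/d$ and $c_a=\mathbb E_G[\sigma(\|w_a\|G)\mathrm{He}_4(G)]=\mu_4+O(d^{-1/2})$.

**The signal.** The Gram matrix of the $S_a$ differs from the identity by $O(1/d)$ in each entry, and hence by $O(1)$ in Frobenius norm. By polar decomposition, $A:=\sqrt m\,T_*$ is within Frobenius distance $O(1)$ of an operator whose nonzero eigenvalues are the $\mu_4\beta_a$.

Choose a fixed polynomial $p$ that fixes each of these finitely many values and vanishes at zero to order at least $3/\delta$. Then
$$\|p(A)-A\|_F=O(1),\qquad \|A\|_{\rm op}=O(1),\qquad \mathbb E\|T_*\|_F^2\to\mu_4^2.$$

**The noise.** Cauchy–Schwarz and hypercontractivity give $\|\mathbb E[y_1^2H(x_1)^2\mid W]\|_{\rm op}=O(d^2)$ and $\|y_1H(x_1)\|_F=O(d^2)$. We apply, given $W$, the matrix moment inequality of [CGT12, Theorem A.1]. For independent centered symmetric matrices $X_i$ of size at most $d^2$, and fixed $k\ge2$, it gives
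$$\Big\|\,\big\|{\textstyle\sum_i}X_i\big\|_{\rm op}\Big\|_{L^k}\le C_k\log d\,\Big(\big\|{\textstyle\sum_i}\mathbb EX_i^2\big\|_{\rm op}^{1/2}+\big\|\max_i\|X_i\|_{\rm op}\big\|_{L^k}\Big).$$
Thus $Z:=\sqrt m(\widehat T-T_*)$ satisfies
$$\|Z\|_{\rm op}\le\sqrt m\,d^{o(1)}(d/\sqrt n+d^2/n)=O(d^{-\delta/3}).$$

By the choice of $p$, we have $\|p(Z)\|_F=O(1)$. Every word in $p(A+Z)-p(A)-p(Z)$ contains both $A$ and $Z$. It therefore has rank at most $m$ and operator norm $o(1)$. It follows that
$$\widetilde T:=m^{-1/2}p(\sqrt m\,\widehat T)\quad\text{satisfies}\quad\mathbb E\|\widetilde T-T_*\|_F^2\to0.$$

**The predictor.** Predict $\hat f(x_0)+\frac1{24}\langle\widetilde T,H(x_0)\rangle$, which has constant degree in $y$. It is $o(1)$-close in $L^2$ to $\Pi f+f_4$, where $f_4=\frac1{24}\langle T_*,H\rangle$. The function $f_4$ is orthogonal to $\Pi f$, and
$$\|f_4\|^2\le\|T_*\|_F^2/24=\langle f,f_4\rangle.$$
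Hence $\|f-\Pi f-f_4\|^2\le\|f-\Pi f\|^2-\|T_*\|_F^2/24$. Taking expectations completes the proof. ∎

## Appendix A: Omitted proofs from Section 3

### A.1 Proof of Lemma 3.2

Let $z'$ be the projection of $z$ onto $\mathbf 1^\perp$, and let $\bar z=\frac1m\sum_az_a$. Then
$$(Oz)_a=\bar z+\langle e_a',Uz'\rangle,\qquad \langle e_a',e_{a'}'\rangle=\mathbf 1_{a=a'}-1/m,$$
where $U$ is a Haar orthogonal map of $\mathbf 1^\perp$.

Expand each of the $N$ linear factors into these two terms, and fix one of the $2^N$ choices. Call the factors involving $U$ *legs*. Each leg belongs to one of the $b$ power sums and to one of the $v$ samples. Since $U$ and $-U$ have the same law, we may assume that the number of legs is an even number $2p$. The $N-2p$ factors $\bar z_i$ can be taken outside the cumulant.

By the orthogonal Weingarten formula [CŚ06], the remaining joint moment is
$$\sum_{\pi,\tau}\mathrm{Wg}(\pi,\tau)\,Z(\pi)\,\Omega(\tau),$$
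summed over pairings of the legs. Here $Z(\pi)$ is the product of $\langle z_i',z_j'\rangle$ along $\pi$. The factor $\Omega(\tau)$ is the product of $\langle e_a',e_{a'}'\rangle$ along $\tau$, summed over the $b$ indices of the power sums.

Let $c(\tau)$ be the number of components of the graph that $\tau$ induces on the power sums. Using the term $-1/m$ on an edge deletes that edge and adds at most one component. Hence
$$|\Omega(\tau)|\le2^pm^{c(\tau)}.$$

**Histories.** For an edge $e\in\pi$, the orthogonality relation of [CM17] states that
$$(m-1)\,\mathrm{Wg}(\pi,\tau)=\mathbf 1_{e\in\tau}\mathrm{Wg}(\pi\setminus e,\tau\setminus e)-\sum_{\pi'}\mathrm{Wg}(\pi',\tau).$$
The sum is over the $2(p-1)$ *switches*, each of which re-pairs the four legs of $e$ and one other edge.

Order the legs. A *history* starts from $\pi$ with all edges open. At each step, it takes the edge containing the smallest open leg, and either closes it or switches it with another open edge. It ends at a pairing $\tau$ once all edges are closed.

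Iterating the relation expresses $\mathrm{Wg}(\pi,\tau)$ as a sum over histories from $\pi$ to $\tau$. A history with $s$ switches has weight $(-1)^s(m-1)^{-p-s}$. There are at most $2^p(4p)^s$ such histories from $\pi$, so the sum converges absolutely.

Join two samples if an edge connects their legs at some time in the history. A history restricts to a history on each component of this graph. Conversely, the smallest-leg rule interleaves any histories on the components in exactly one way. The weight, $Z$ and $\Omega$ all factor over components. This holds for every subset of the samples, so moment–cumulant inversion identifies the cumulant with the sum over *connected* histories.

**Counting.** The graph induced by $\tau$ on the samples has at least $c(\tau)-(b-v)$ components. Add the earlier edges by undoing the switches one at a time. Each switch reduces the number of components by at most one. A connected history therefore satisfies
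$$c(\tau)\le\min\{b,\ 1+b-v+s\}.$$
Since $16p\le m$, the coefficient of $Z(\pi)$ in the cumulant has absolute value at most
$$8^pm^{1+b-v-p}\sum_{s\ge0}(8p)^sm^{-(s-v+1)_+}\le(CN)^{CN}m^{1+b-v-p}.$$

There are at most $N^N$ pairings $\pi$. By (1), the product of $Z(\pi)$ and the factors $\bar z_i$ has norm at most $\sqrt{N!}\,m^{p/2-(N-2p)/2}$. The resulting exponent of $m$ is
$$1+b-v-\frac p2-\frac{N-2p}2\ \le\ 1+b-v-\frac N4.\qquad∎$$

### A.2 Proof of Lemma 3.7

We use the following facts from [GSV05, GWSV11]. Let $e(\lambda)$ be the minimum mean-squared error for estimating a vector $X$ from $\sqrt\lambda X+G$ and side information $\mathscr K$. Then $e$ is nonincreasing, and
$$I(X;\sqrt\lambda X+G\mid\mathscr K)=\frac12\int_0^\lambda e,\qquad e(\lambda)\ge e(0)-\lambda\,\mathbb E[X^4]\ \text{ for scalar }X.\tag{10}$$

We also use Wasserstein continuity of differential entropy $\mathsf h$, as in [PW16]. Suppose $Y$ and $Y+h$ both contain an independent $\mathcal N(0,\tau I_n)$ summand. The density $\rho$ of $Y$ satisfies $\nabla^2(-\log\rho)\preceq I/\tau$, and its Fisher information is at most $n/\tau$. Taylor expansion in the inequality $\mathsf h(Y+h)\le-\mathbb E\log\rho(Y+h)$, followed by symmetry, gives
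$$|\mathsf h(Y+h)-\mathsf h(Y)|\le\sqrt{n\,\mathbb E\|h\|^2/\tau}+\mathbb E\|h\|^2/(2\tau).\tag{11}$$
By Cauchy–Schwarz, the same bound holds for conditional entropies.

Draw $n'=\lceil\varepsilon n\rceil$ fresh inputs, and let $X$ be the vector of values of $q$ on them. Set $z=\sqrt\lambda X+G$, for a fixed $\lambda\in(0,1/\Delta']$. Condition throughout on all inputs and on $\mathscr H$. For $Y\in\{y^0,y^0+h\}$,
$$I(X;z\mid Y)=\mathsf h(z)-\mathsf h(G)+\mathsf h(Y\mid z)-\mathsf h(Y).$$
By (11), the two choices of $Y$ give values that differ by $o(n)$.

Let $r_h$ be the optimal risk in the lemma. By (10),
$$I(X;z\mid y^0+h)\le\tfrac12\lambda n'r_h,\qquad I(X;z\mid y^0)\ge\tfrac12\lambda n'\,\mathbb E\operatorname{Var}(X_1\mid y^0,z).$$
Removing $z_1$ from the last conditioning increases the variance by at most $C\lambda$. The other coordinates of $z$ are samples with noise variance at least $\Delta'$. Thus
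$$r_h\ge\mathsf Q(n+n',\Delta')-C\lambda-o(1).$$
Let $\lambda\downarrow0$. ∎

## Appendix B: The Bayes error

**Proposition B.1.** *If $n\ge\alpha d^2$ and $\alpha\ge2$, then $\mathrm{Risk}_{\rm Bayes}\le C\sqrt{(\log\alpha)/\alpha}$.*

*Proof.* This is the rate–distortion argument of [JV22]. Condition on the inputs, and write $W=\sqrt{1-1/\alpha}\,W_1+\sqrt{1/\alpha}\,W_2$ with independent copies $W_1,W_2$.

Independence of the neurons and the Gaussian Poincaré inequality give $\mathbb E\operatorname{Var}(f(x_i)\mid W_1)\le C/\alpha$. Therefore
$$I(W;y)\le I(W;W_1)+I(W;y\mid W_1)\le\tfrac{md}2\log\alpha+Cn/\alpha.$$

Let $y_0$ be a noisy label for $x_0$. The information gained from successive samples is nonincreasing, so
$$I(f(x_0);y_0\mid y)\le I(W;y)/n\le C(\log\alpha)/\alpha.$$
By (10), the left side is at least $\frac\lambda2(\mathrm{Risk}_{\rm Bayes}-C\lambda)$ for every $\lambda\le1/\Delta$. Choose $\lambda=\Delta^{-1}\sqrt{(\log\alpha)/\alpha}$. ∎
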